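\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\cpb{\overline{\mathbb{CP}}{}^2}
\def\Lie{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Non-Singular Ricci Flows and Smooth Structures on Four-Manifolds with Arbitrary Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a closed symplectic $4$-manifold which carries a non-singular solution of the normalized Ricci flow. The underlying topological manifold can be chosen to have infinitely many other smooth structures, none of which carries such a solution. Ishida and \c Suvaina obtained examples of this kind for finite cyclic groups, from K\"ahler--Einstein surfaces. Our solutions come from a gluing theorem, in which Einstein manifolds of finite volume are joined along their cusps by collapsing necks modelled on expanding Ricci solitons.
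\end{abstract}

\section{Introduction}

Let $X$ be a closed oriented $4$-manifold. A family of metrics $g(t)$ on $X$ solves the normalized Ricci flow if
\[
\frac{\partial g}{\partial t}=-2\Ric_g+\frac12\,\frac{\int_X\scal_g\,d\mu_g}{\vol(X,g)}\;g .
\]
The last term keeps the volume fixed. The following class of solutions was singled out by Hamilton \cite{Ha}.

\begin{defn}
A solution of the normalized Ricci flow is non-singular if it is defined for all $t\in[0,\infty)$ and $\sup_{X\times[0,\infty)}|\Rm_{g(t)}|<\infty$.
\end{defn}

Recall also the Yamabe invariant
\[
\mathcal Y(X)=\sup_{[g]}\ \inf_{g'\in[g]}\ \vol(X,g')^{-1/2}\int_X\scal_{g'}d\mu_{g'},
\]
where $[g]$ runs over the conformal classes. If $\mathcal Y(X)<0$, a non-singular solution can exist only when the strict Hitchin--Thorpe inequality $2\chi(X)>3|\tau(X)|$ holds \cite{FZZ,Ish}.

Ishida \cite{Ish} discovered that, on simply connected $4$-manifolds, the existence of non-singular solutions depends on the smooth structure. Smaller examples were found in \cite{IRS,To}, and further obstructions in \cite{BI}. Ishida and \c Suvaina \cite[Theorem A]{IS} showed that the same dependence occurs with any finite cyclic fundamental group. For a general finitely presented group they obtained smooth structures without non-singular solutions, but no smooth structure with one. Our first theorem removes all restrictions on the group.

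\begin{main}\label{A}
Let $G$ be any finitely presented group. There are closed symplectic $4$-manifolds $X_i$ and $Z_{i,j}$, $i,j\in\mathbb N$, with fundamental group $G$ and $\chi(X_i)\to\infty$, such that:
\begin{enumerate}
\item For each $i$, the manifolds $X_i,Z_{i,1},Z_{i,2},\dots$ are pairwise homeomorphic and pairwise non-diffeomorphic. All have $\mathcal Y<0$ and $2\chi>3|\tau|$.
\item The normalized Ricci flow has a non-singular solution on $X_i$.
\item It has no non-singular solution on $Z_{i,j}$, nor on any finite cover of $Z_{i,j}$.
\end{enumerate}
\end{main}

This extends the first three assertions of \cite[Theorem A]{IS}. The other two describe the universal covers of the examples with cyclic group, and we do not generalize them.

The existence statements in \cite{Ish,IRS,To,IS} rest on Cao's theorem \cite{Cao} on the K\"ahler--Ricci flow. That method reaches only K\"ahler groups, and so already fails for $G=\ZZ$. To our knowledge, even the existence of one non-singular solution with each prescribed fundamental group is new. For Einstein $4$-manifolds the corresponding problem appears to be open; see LeBrun's survey \cite{Le2}. We replace Cao's theorem by a gluing construction with the following ingredients. Here $\Sigma$ is a closed oriented surface of genus at least $2$, and $S^1=\RR/2\pi\ZZ$. A tensor is $O(\phi)$ if it and each of its covariant derivatives are bounded by constant multiples of $\phi$.

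\begin{defn}
A cusped Einstein manifold is a complete, possibly disconnected, $4$-manifold $(P,g_P)$ with $\Ric=-g_P$ which, outside a compact set, consists of finitely many ends $\Sigma\times[\rho_0,\infty)\times S^1$ on which
\[
g_P=\sigma+d\rho^2+e^{-2\rho}d\theta^2+O(e^{-\nu\rho}).
\]
Here $\nu>0$, and $\sigma$ is a metric of curvature $-1$ on $\Sigma$, called the type of the end.

A smooth path $\sigma_s$, $s\in[0,1]$, of metrics of curvature $-1$ on $\Sigma$ is admissible if, for each $s$, the tensor $\dot\sigma_s$ is trace-free, divergence-free and not identically zero.
\end{defn}

\begin{main}\label{B}
For every admissible path $\sigma_s$ there is $d_0>0$ with the following property. Let $P$ be a cusped Einstein manifold whose ends are grouped in pairs, each pair having types $\sigma_s,\sigma_{s'}$ with $0<|s-s'|\le2d_0$. Let $M$ be obtained by truncating the ends and identifying paired boundary components by $(x,\theta)\mapsto(x,-\theta)$, and assume that $M$ is connected. Then $M$ carries a non-singular solution of the normalized Ricci flow which converges to $g_P$ on compact subsets of $P$, up to diffeomorphisms.
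\end{main}

No stability or rigidity of $P$ is assumed. The hypothesis $s\ne s'$ drives the construction: the mismatch between the two ends makes the neck joining them grow linearly in time. It also allows a long chain of K\"ahler--Einstein pieces to travel any distance in Teichm\"uller space, and this is how arbitrary groups arise.

The idea that an obstruction to gluing Einstein metrics can drive a Ricci flow is due to Brendle--Kapouleas \cite{BK} and Deruelle--Ozuch \cite{DO}. Their flows form orbifold points, and the immortal flows of \cite{DO} have unbounded curvature after normalization. Expanding solitons model collapsed flows in Lott's work \cite{Lo}. Our necks are analogous to the degenerating collars in the flow of Rupflin and Topping \cite{RT}, and the separate treatment of invariant tensors on a cusp follows Bamler \cite{Ba}. Groups were realized by twisted symplectic sums in \cite{Go,ABKP}. The comparison of a manifold of small slope $c_1^2/\chi_h$ with blow-ups of one of large slope goes back to Kotschick \cite{Kot}, and is also the strategy of \cite{Ish,IS}.

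Section \ref{s2} contains the analytic preliminaries and Section \ref{s3} the construction of the manifolds. The main theorems are proved in Section \ref{s4}, and two consequences are given in Section \ref{s5}.

\section{Soliton necks and the linearized Ricci flow}\label{s2}

It is convenient to work with the equation
\begin{equation}\label{flow}
\partial_tg=-2(\Ric_g+g).
\end{equation}
Given a background metric $b$, let $W_b(g)^k=g^{ij}(\Gamma(g)-\Gamma(b))_{ij}^k$ be DeTurck's vector field. Put $F_b(g)=-2(\Ric_g+g)+\Lie_{W_b(g)}g$, where $\Lie$ is the Lie derivative. Then
\begin{equation}\label{expand}
F_b(b+h)=-2(\Ric_b+b)+L_bh+Q_b(h).
\end{equation}
Here $L_b=\Delta_L-2$, with $\Delta_L=-\nabla^*\nabla+\cdots$ the Lichnerowicz Laplacian. The term $Q_b(h)$ is a sum of contractions of $h\otimes\nabla^2h$, $\nabla h\otimes\nabla h$ and $\Rm_b\otimes h\otimes h$, with coefficients depending smoothly on $h$.

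Suppose that $b=\sigma+g_S$ is a product of two hyperbolic surfaces $\Sigma$ and $S$. The symmetric $2$-tensors then split into parallel subbundles
\begin{equation}\label{split}
\RR\sigma\ \oplus\ \Sym^2_0T^*\Sigma\ \oplus\ (T^*\Sigma\otimes T^*S)\ \oplus\ \RR g_S\ \oplus\ \Sym^2_0T^*S,
\end{equation}
on which $-L_b-\nabla^*\nabla$ equals $2,-2,0,2,-2$ respectively. On the closed surface $\Sigma$, trace-free tensors satisfy $\|\nabla h\|^2=2\|\operatorname{div}h\|^2+2\|h\|^2$. Hence
\begin{equation}\label{koiso}
\nabla_\Sigma^*\nabla_\Sigma-2\ge0\quad\text{on }\Sym^2_0T^*\Sigma .
\end{equation}

We call a tensor \emph{invariant} if it is preserved by the translations in $\theta$. H\"older norms are always computed on unit balls after unwrapping the $\theta$-circle. Our metrics then have bounded geometry, so Schauder estimates hold uniformly. On spacetimes, $C^\alpha$ and $C^{2,\alpha}$ denote parabolic H\"older spaces, for a fixed $\alpha\in(0,1)$.

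\begin{lem}\label{model}
Give $\Sigma\times\RR\times\RR$ the metric $b=\sigma+d\rho^2+e^{-2\rho}d\theta^2$. Let $h$ be an invariant solution of $\partial_th=L_bh+c\nabla_{\partial_\rho}h$ on a time interval $[0,t_1]$, with $e^{-\kappa\rho}|h|$ bounded, where $c,\kappa$ are constants. Put $\lambda_0=\kappa(1-c)-\kappa^2$. Then
\[
\sup e^{-\kappa\rho}|h(t)|\le Ce^{-\lambda_0t}\sup e^{-\kappa\rho}|h(0)|,
\]
with $C$ depending only on $\sigma$.
\end{lem}

\begin{proof}
Express $h$ in the coframe $d\rho,\,e^{-\rho}d\theta$. Covariant differentiation along the unit vector in the $\theta$-direction rotates this coframe at unit speed. Therefore $L_b=\partial_\rho^2-\partial_\rho-\mathcal A$, where $\mathcal A-\nabla^*_\Sigma\nabla_\Sigma$ equals $2,-2,1,2,2$ on the summands of (\ref{split}). By (\ref{koiso}), $\mathcal A\ge0$.

The operators $e^{-t\mathcal A}$ are uniformly bounded on $C^0(\Sigma)$. For $t\le1$ this is the maximum principle, and for $t\ge1$ it follows from the $L^2$ bound and smoothing. By uniqueness, $h(t)$ is obtained from $h(0)$ by applying $e^{-t\mathcal A}$ and the scalar heat semigroup of $\partial_\rho^2-(1-c)\partial_\rho$. The latter has a positive kernel and multiplies $e^{\kappa\rho}$ by $e^{-\lambda_0t}$.
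\end{proof}

We now construct the necks. The essential point is the sign of $c$.

\begin{prop}\label{soliton}
For every admissible path there is $d_0>0$ with the following property. If $0<d\le d_0$ and $[s-d,s+d]\subset[0,1]$, then there are an invariant metric $g_N$ on $N=\Sigma\times\RR_r\times\RR_\theta$, a vector field $V$ on $\Sigma\times\RR_r$ and a number $c\in(0,\frac12)$ such that
\begin{equation}\label{sol}
-2(\Ric_{g_N}+g_N)=\Lie_Yg_N,\qquad Y=V-c\,\theta\partial_\theta .
\end{equation}
Moreover, as $r\to\pm\infty$,
\[
g_N=\sigma_{s\pm d}+dr^2+\tfrac14e^{2|r|}d\theta^2+O(e^{-|r|/2}),\qquad V=\pm c\,\partial_r+O(e^{-|r|/2}).
\]
\end{prop}

\begin{proof}
Put
\[
b_0=\sigma_s+dr^2+\cosh^2r\,d\theta^2,\qquad q=\sech^2r\,(dr^2-\cosh^2r\,d\theta^2),
\]
and $Y_0=\tanh r\,\partial_r-\theta\partial_\theta$. Then $\Lie_{Y_0}b_0=2q$. Let $H^k$ be the Sobolev space of invariant symmetric $2$-tensors which are also preserved by $\theta\mapsto-\theta$, defined using $b_0$ and the measure $\cosh r\,dr\,d\mu_{\sigma_s}$. The Sobolev inequality on the slabs $\Sigma\times[r,r+1]$ gives
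\begin{equation}\label{sob}
|\nabla^jh|\le Ce^{-|r|/2}\|h\|_{H^{j+2}},
\end{equation}
and shows that multiplication is bounded on $H^2$. All constants below are uniform in $s\in[0,1]$.

\medskip\noindent\emph{Step 1: the linear problem.}
We claim that $-L_{b_0}$ has kernel $\RR q$, and has a positive lower bound on the $L^2$-orthogonal complement $q^\perp$. The middle summand of (\ref{split}) is treated in the same way as the first two and the fourth: on each of these four, $-L_{b_0}\ge\nabla_S^*\nabla_S$ by (\ref{koiso}). The positive function $\phi=(\cosh r)^{-1/2}$ satisfies $-\Delta\phi\ge\frac14\phi$. With Kato's inequality this gives $\nabla_S^*\nabla_S\ge\frac14$.

On the last summand our tensors have the form $\phi\,(dr^2-\cosh^2r\,d\theta^2)$ for a function $\phi$, and $-L_{b_0}$ acts on $\phi$ as
\[
-\Delta_\Sigma+\big(-\partial_r^2-\tanh r\,\partial_r+4\tanh^2r-2\big).
\]
The operator in parentheses has essential spectrum in $[2,\infty)$, and it annihilates the positive $L^2$ function $\sech^2r$. So $0$ is its lowest eigenvalue, and is simple and isolated. This proves the claim. By elliptic estimates, the map
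\begin{equation}\label{iso}
(H^4\cap q^\perp)\times\RR\to H^2,\qquad(h,c)\mapsto L_{b_0}h-2cq,
\end{equation}
is an isomorphism with uniformly bounded inverse.

\medskip\noindent\emph{Step 2: an approximate solution.}
Let $\psi(r)=\frac2\pi\arctan\sinh r$. Then $\psi(\pm\infty)=\pm1$, $\psi'=\frac2\pi\sech r$ and $\psi''+\tanh r\,\psi'=0$. Set
\[
b=\sigma_{s+d\cdot\psi(r)}+dr^2+\cosh^2r\,d\theta^2 .
\]
The level sets of $r$ have shape operator $B\oplus\tanh r$, where $B=\frac d2\psi'\sigma^{-1}\dot\sigma$ is trace-free and divergence-free. By the Gauss, Codazzi and Riccati equations, the mixed Ricci components vanish. The Ricci endomorphism is $-1-|B|^2$ on $\partial_r$, it is $-1$ on $\partial_\theta$, and it is $-1-B'-\tanh r\,B$ on $T\Sigma$. Using the equation for $\psi$, we get
\begin{equation}\label{ricb}
\Ric_b+b=-d^2(\psi')^2\Big(\tfrac14|\dot\sigma|^2dr^2+\tfrac12\,\sigma\,\partial_s(\sigma^{-1}\dot\sigma)\Big),
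\end{equation}
with $\sigma$ evaluated at $s+d\cdot\psi(r)$. Thus $\|\Ric_b+b\|_{H^2}\le Cd^2$. We also have $\|\Lie_{Y_0}b-2q\|_{H^2}\le Cd$, and $L_b-L_{b_0}:H^4\to H^2$ has norm at most $Cd$.

\medskip\noindent\emph{Step 3: the exact solution.}
By (\ref{expand}), the equation $F_b(b+h)=c\,\Lie_{Y_0}(b+h)$ reads
\begin{equation}\label{fix}
\begin{split}
L_{b_0}h-2cq={}&2(\Ric_b+b)+(L_{b_0}-L_b)h-Q_b(h)\\
&+c(\Lie_{Y_0}b-2q)+c\,\Lie_{Y_0}h .
\end{split}
\end{equation}
On invariant tensors $\Lie_{\theta\partial_\theta}$ is a bounded operator of order zero. So, for small $d$, the isomorphism (\ref{iso}) and the contraction principle give a solution with $\|h\|_{H^4}+|c|\le Cd^2$.

The metric $g_N=b+h$ satisfies (\ref{sol}) with $V=c\tanh r\,\partial_r-W_b(g_N)$. This field has no $\theta$-component, by the reflection symmetry. The asymptotics follow from (\ref{sob}) and Schauder estimates for (\ref{fix}).

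Finally, take the $L^2$ product of (\ref{fix}) with $q$. All terms on the right except the first have norm at most $Cd^3$, and $q$ has no component along $\Sigma$. By (\ref{ricb}),
\[
c\,\|q\|_{L^2}^2=\frac{d^2}4\int_\Sigma|\dot\sigma_s|^2d\mu_{\sigma_s}\int_\RR(\psi')^2\sech r\,dr+O(d^3).
\]
The first integral has a positive lower bound on $[0,1]$. Hence $0<c<\frac12$ once $d_0$ is small enough.
\end{proof}

Next we invert the linearized flow on the two kinds of building block. Fix $\kappa\in(0,\frac12)$ and a smooth even function $\langle r\rangle\ge0$ equal to $|r|$ for $|r|\ge1$. On a cusped Einstein manifold, extend $\rho$ smoothly over the compact part. We consider two situations.
\begin{itemize}
\item[(P)] All symmetric $2$-tensors on a cusped Einstein manifold, with
\[
\mathcal D=L_{g_P},\qquad w_0=e^{\kappa\rho},\qquad\lambda_0=\kappa-\kappa^2 .
\]
\item[(N)] Invariant symmetric $2$-tensors on a soliton of Proposition \ref{soliton}, with
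\[
\mathcal D=L_{g_N}-\Lie_Y,\qquad w_0=e^{-\kappa\langle r\rangle},\qquad\lambda_0=\kappa(1-c)-\kappa^2 .
\]
\end{itemize}
In case (N) we regard $\mathcal D$ as an operator over $\Sigma\times\RR$, where it has bounded coefficients.

\begin{prop}\label{inverse}
In both cases, for all $\lambda<\lambda_0$ outside a countable set, $\partial_t-\mathcal D$ has a bounded linear right inverse
\[
e^{-\lambda t}w_0\,C^\alpha\longrightarrow e^{-\lambda t}w_0\,C^{2,\alpha}
\]
on tensors defined for all $t\in\RR$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Banach space of continuous tensors with finite norm $\sup|h|/w_0$. The derivatives of $\log w_0$ are bounded. So the Cauchy problem for $\partial_t-\mathcal D$ is uniquely solvable in this class, and the solution operators satisfy $\|S(t)\|\le e^{Ct}$ by the maximum principle. Write $S=S(1)$.

We first show that the essential spectral radius of $S$ is at most $e^{-\lambda_0}$. Let $\chi_R$ be compactly supported cut-off functions which equal $1$ on sets exhausting the space. Each $\chi_RS^n$ is compact, by interior estimates. It therefore suffices to prove
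\begin{equation}\label{ess}
\limsup_{R\to\infty}\|(1-\chi_R)S^n\|\le C'e^{-\lambda_0n}
\end{equation}
with $C'$ independent of $n\ge1$.

Take $h_k$ of norm one and points $p_k$ going to infinity in one end. In case (N), use $\rho=-|r|$ as the coordinate on that end. Unwrap and rescale $\theta$, and translate $\rho$ so that $p_k$ lies at $\rho=0$. A subsequence of $S(t)h_k/w_0(p_k)$ converges smoothly on compact sets, for $0<t\le n$, to a tensor bounded by $e^{Ct}e^{\kappa\rho}$.

In case (P), the limit is invariant because the periods in $\theta$ tend to zero, and it solves the equation of Lemma \ref{model} with $c=0$. In case (N), $Y$ tends to $-c(\partial_\rho+\theta\partial_\theta)$. This field preserves the coframe $d\rho,\,e^{-\rho}d\theta$, so $-\Lie_Y$ tends to $c\nabla_{\partial_\rho}$ and the limit again solves that equation. Lemma \ref{model}, applied on $[1,n]$, gives (\ref{ess}).

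It follows that the spectrum of $S$ in $\{|z|>e^{-\lambda_0}\}$ is discrete. Choose $\lambda<\lambda_0$ so that the circle $|z|=e^{-\lambda}$ misses it. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle. For some $\epsilon>0$ and all $n\ge0$,
\[
\|S^n\Pi_-\|\le Ce^{-(\lambda+\epsilon)n},\qquad\|S^{-n}\Pi_+\|\le Ce^{(\lambda-\epsilon)n}.
\]
Given $f\in e^{-\lambda t}w_0C^\alpha$ and $n\in\ZZ$, solve $(\partial_t-\mathcal D)u=f$ with $u(n)=0$, and put $f_n=u(n+1)$. Then $\|f_n\|\le Ce^{-\lambda n}\|f\|$. The sums
\[
h_n=\sum_{j<n}S^{n-1-j}\Pi_-f_j-\sum_{j\ge n}S^{n-1-j}\Pi_+f_j
\]
converge, and satisfy $h_{n+1}=Sh_n+f_n$ and $\|h_n\|\le Ce^{-\lambda n}\|f\|$. Hence the solutions of $(\partial_t-\mathcal D)h=f$ with $h(n)=h_n$ fit together into one solution, with $|h|\le Ce^{-\lambda t}w_0\|f\|$. Schauder estimates finish the proof.
\end{proof}

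\section{Chains of complex surfaces with prescribed fundamental group}\label{s3}

Our cusped Einstein manifolds come from the following known result.

\begin{thm}[\cite{Ko,TY,Sch,RZ}]\label{KE}
Let $E$ be a smooth projective surface with a fibration $\pi:E\to\CP^1$ of fiber genus at least $2$. Let $D$ be a union of smooth fibers such that $K_E+D$ is ample. Then $E\setminus D$ has a K\"ahler metric which makes it a cusped Einstein manifold. The type of each end is the hyperbolic metric of the corresponding fiber.
\end{thm}

We explain how this form of the asymptotics is read off from \cite{RZ}. Up to a constant factor, the K\"ahler form is $\omega+i\partial\bar\partial u$, where $\omega$ is the Carlson--Griffiths form. Let $z$ be a local coordinate on $\CP^1$ vanishing at a component $\Sigma$ of $D$. Trivialize $\pi$ smoothly near $\Sigma$, and put $\rho=\log\log(1/|z|)$ and $\theta=\arg z$. By \cite[Theorem 2]{RZ}, $u=u_\Sigma+O(e^{-\nu\rho})$, where $u_\Sigma$ is the potential of the K\"ahler--Einstein metric of $\Sigma$. The norm of a defining section of $\Sigma$ is $|z|$ times a smooth positive function, and $z$ is $O(e^{-\rho})$. So the metric of $\omega+i\partial\bar\partial u_\Sigma$ agrees, up to $O(e^{-\rho})$, with the product of the hyperbolic metric of $\Sigma$ and $|dz|^2/(|z|\log|z|)^2=d\rho^2+e^{-2\rho}d\theta^2$.

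\medskip
Let $p:\Sigma\to C$ be a holomorphic double cover of a curve of genus $h\ge2$, with $2k>0$ branch points. It is given by $y^2=f$, where $f$ is a section of the square of a line bundle $L$ of degree $k$. We call $p$ \emph{movable} if $L^2$ is globally generated. This is automatic when $k\ge h$.

If $p$ is movable, then $f$ lies in a pencil without base points. We can therefore write $f=f_0+f_1$, where $f_0f_1$ has only simple zeros. For $m\ge1$ let $E_m$ be the double cover of $C\times\CP^1$ defined, in the total space of $L\boxtimes\mathcal O(m)$, by
\[
y^2=f_0\,z_0^{2m}+f_1\,z_1^{2m}.
\]
The branch curve is smooth, so $E_m$ is a smooth projective surface. The fibers of $\pi:E_m\to\CP^1$ over $z=z_1/z_0=\pm1$ are both equal to $\Sigma$. Let $A_m$ be the complement of an open tubular neighborhood of the fiber over $1$, so that $\partial A_m=\Sigma\times S^1$. We write $c_1^2=2\chi+3\tau$ and $\chi_h=(\chi+\tau)/4$ for any closed oriented $4$-manifold.

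\begin{lem}\label{Em}
The surfaces $E_m$ have the following properties.
\begin{enumerate}
\item If $D$ consists of $n$ smooth fibers and $m+n\ge3$, then $K_{E_m}+D$ is ample.
\item The fibration $\pi$ has a section of square $-m$. The projections of $E_m$ and $A_m$ to $C$ induce isomorphisms on $\pi_1$.
\item $A_m$ is obtained from the product of $\Sigma$ and a disk with $m$ holes by attaching $m$ copies of $A_1$.
\item Increasing $m$ by one increases $\chi_h$ by $\xi=k+h-1$, and $c_1^2$ by $\eta=4(k+2h-2)$. If $k>3h$, then $\eta<5\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The canonical bundle is the pull-back of $(K_C\otimes L)\boxtimes\mathcal O(m-2)$ by a finite map, which gives (1). The formulas for double covers give $c_1^2=(m-2)\eta$ and $\chi_h=m\xi+2-2h-k$, and hence (4).

The fiber of $E_m\to C$ over a zero of $f_0$ consists of the two spheres $y=\pm\sqrt{f_1}\,z_1^m$. They meet at a single point, with multiplicity $m$. Each is therefore a section of $\pi$ of square $-m$. All fibers of $E_m\to C$ are connected and reduced. So $\pi_1(E_m)\to\pi_1(C)$ is onto, and its kernel is the image of the fundamental group of a general fiber \cite[Lemma 1.5]{No}. This image is trivial, since a general fiber can be moved into a regular neighborhood of the simply connected fiber just described. The section bounds the meridian of the removed fiber, so $\pi_1(A_m)=\pi_1(E_m)$. This proves (2).

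For (3), note that $E_m$ is the pull-back of $E_1$ under $z\mapsto z^m$, and that $0,1,\infty$ are regular values for $E_1$. Choose a disk which avoids these three points and contains all the critical values. The part of $E_1$ over this disk is $A_1$, and the fibration is trivial over the complement. The preimage of the disk consists of $m$ disks.
\end{proof}

The next lemma will make up for the lack of a homeomorphism classification for general fundamental groups.

\begin{lem}\label{reserve}
Suppose that $k>3h$, and let $r\ge1$ and $m=3r+1$. For a suitable choice of $f_0,f_1$, the manifold $A_m$ is homeomorphic to the connected sum of a topological manifold with $r(S^2\times S^2)$.
\end{lem}

\begin{proof}
Take $x_0\in C$ with $f(x_0)\ne0$. Since $L^2(-3x_0)$ is globally generated, $L^2$ has a section $a$ which vanishes to order exactly $3$ at $x_0$ and has no common zero with $f$. For small $\epsilon\ne0$ we may take $f_0=a-\epsilon f$ and $f_1=f-f_0$. Near $x_0$, choose a trivialization and a coordinate with $f=1$ and $a=x^3$. With $z'=f_1^{1/2m}z$, the equation of $E_m$ becomes
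\[
y^2=x^3+(z')^{6r+2}-\epsilon .
\]
So $A_m$ contains the Milnor fiber $M(2,3,6r+2)$, and hence also $M(2,3,6r+1)$. The latter is simply connected, its boundary is a homology sphere, and its intersection form is even, of rank $12r$ and signature $-8r$ (see \cite{GS}). This form has $2r$ hyperbolic summands. By Freedman's classification, in its version for homology sphere boundaries \cite{Fr,Bo}, they are realized by topological $S^2\times S^2$ summands.
\end{proof}

We now encode a group in a path of hyperbolic metrics.

\begin{lem}\label{group}
Let $G$ be finitely presented. There are a branched double cover $p:\Sigma\to C$ with $h\ge2$ and $k>3h$, an admissible path $\sigma_s$ invariant under its deck involution, and parameters $0<s_0<\dots<s_n<1$ with the following property. Each Riemann surface $(\Sigma,\sigma_{s_i})$ has a movable double cover $p_i:\Sigma\to C'$, and
\[
\pi_1(\Sigma)\big/\big\langle\ker p_*,\ \ker p_{0*},\dots,\ker p_{n*}\big\rangle\cong G .
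\]
\end{lem}

\begin{proof}
Choose a curve $B$ of genus $g_B\ge2$ and a surjection $\pi_1(B)\to G$. Let $C\to B$ be a double cover with $2g_B$ branch points, and let $h$ be the genus of $C$. Let $C'\to B$ be a double cover branched at $k>3h$ other points. Put $\Sigma=C\times_BC'$, with projections $p$ and $p'$. Then $p$ has $2k$ branch points. The cover $p'$ is movable, because its branch divisor is pulled back from a divisor of degree $2g_B$ on $B$. Branched double covers are onto on $\pi_1$, so all these curves have compatible surjections of their fundamental groups to $G$.

Take a disk in $B$ containing three branch points of $C$ and none of $C'$. Its preimage $H\subset C$ is a one-holed torus. This lifts to $\Sigma$, and $p'$ maps the lift into a disk. Hence $\pi_1(H)\subset p_*(\ker p'_*)$.

Let $C_0$ be the closed surface obtained from $C$ by collapsing $H$. The map $\pi_1(C)\to G$ factors through $\pi_1(C_0)$. Since $G$ is finitely presented, the kernel of $\pi_1(C_0)\to G$ is normally generated by finitely many elements $\gamma_1,\dots,\gamma_n$.

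Regard $C$ as $C_0$ with a tube attached. Killing the belt circle of the tube gives the group $\pi_1(C_0)*\langle\beta\rangle$, where $\beta\subset H$ runs once over the tube. Let $\varphi_i$ be the diffeomorphism of $C$ which slides one foot of the tube around $\gamma_i$. On this free product it fixes $\pi_1(C_0)$ and sends $\beta$ to $\gamma_i\beta$. In particular it preserves the homomorphism to $G$. Put $\varphi_0=\mathrm{id}$. The subgroups $\varphi_{i*}\pi_1(H)$, $0\le i\le n$, then normally generate the kernel of $\pi_1(C)\to G$.

After an isotopy, $\varphi_i$ fixes the branch points of $p$. The covers $p$ and $\varphi_i^*p$ then differ by a class in $H^1(C;\ZZ_2)$. We remove this class by pushing one branch point around a Poincar\'e dual loop, which does not change the isotopy class of $\varphi_i$ in $C$. Now $\varphi_i$ lifts to a diffeomorphism $\Phi_i$ of $\Sigma$ commuting with the deck involution $\iota$ of $p$. Let $J_i$ be the image under $\Phi_i$ of the complex structure of $\Sigma$. It is $\iota$-invariant, and $p_i=p'\circ\Phi_i^{-1}$ is a movable double cover for $J_i$.

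The groups $\ker p_*$ and $\ker p_{i*}$ map trivially to $G$, and $p_*(\ker p_{i*})$ contains $\varphi_{i*}\pi_1(H)$. This gives the stated presentation of $G$.

It remains to find the path. The $\iota$-invariant hyperbolic metrics modulo equivariant isotopy form the Teichm\"uller space of the orbifold $\Sigma/\iota$, a connected manifold of dimension at least $2$. Choose a smooth path of invariant hyperbolic metrics which projects to an immersed path passing through $[J_0],\dots,[J_n]$ at interior parameters. Its derivative is uniquely the sum of a trace-free, divergence-free tensor and a Lie derivative $\Lie_{v_s}\sigma_s$. The field $v_s$ is unique, and hence $\iota$-invariant. The first summand is non-zero because the projected path is immersed. Pulling back by the flow of $-v_s$ makes the path admissible. This changes the $p_i$ only by isotopies.
\end{proof}

Fix these data, and let $d_0$ be given by Proposition \ref{soliton}. Choose a subdivision $0=a_0<\dots<a_\ell=1$ of mesh at most $2d_0$ which contains every $s_i$. To each node $a$ we attach a surface, built from the Riemann surface $(\Sigma,\sigma_a)$:
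\begin{itemize}
\item at $a=0$ and $a=1$, the surfaces $E_m$ and $E_{m'}$ of the cover $p$, where $m,m'\ge2$, with the fiber over $1$ removed;
\item at $a=s_i$, the surface $E_1$ of the cover $p_i$, with the fibers over $\pm1$ removed;
\item at every other node, the surface $E_1$ of the cover $p$, with the fibers over $\pm1$ removed.
\end{itemize}
Here $p$ is holomorphic for the complex structure which $\sigma_a$ induces on $C$, and it is movable since $k>3h$. Truncate the ends, and glue consecutive pieces by $(x,\theta)\mapsto(x,-\theta)$. Call the resulting closed manifold $X(m,m')$.

\begin{prop}\label{chain}
For any choice of the sections $f_0,f_1$ in the pieces, $X(m,m')$ satisfies the hypotheses of Theorem \ref{B}, with $d_0$ as above. It is symplectic, has fundamental group $G$, and contains a sphere of square $-(m+m'+\ell-1)$.
\end{prop}

\begin{proof}
The first claim follows from Theorem \ref{KE} and Lemma \ref{Em}(1). After scaling the K\"ahler forms of the closed surfaces so that their fibers have equal area, $X(m,m')$ is a symplectic sum in the sense of Gompf \cite{Go}.

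The sections of Lemma \ref{Em}(2) can be isotoped to match along the necks. They form a sphere whose square is the sum of their squares. This sphere shows that the circle factor of every neck is null-homotopic. Collapsing these circles therefore does not change $\pi_1$, and it produces the chain of closed surfaces glued along copies of $\Sigma$. By Lemma \ref{Em}(2), the fundamental group of each closed surface is the quotient of $\pi_1(\Sigma)$ by $\ker p_*$ or by $\ker p_{i*}$, and its marked fibers induce this quotient map. Van Kampen's theorem and Lemma \ref{group} give $\pi_1=G$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{s4}

We begin with the gluing theorem.

\begin{proof}[Proof of Theorem \ref{B}]
Let $d_0$ be as in Proposition \ref{soliton}. For the $j$-th pair of ends, $j\ge1$, let $(g_j,V_j,c_j)$ be a soliton joining their types. We may assume that all ends of $P$ have the same exponent $\nu\le\frac12$. We work with $t\ge T-1$, where $T$ is large. Constants are independent of $T$.

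\medskip\noindent\emph{Step 1: an approximate flow.}
Let $g_j(t)$ be the pull-back of $g_j$ under $D_t:\theta\mapsto2e^{-c_jt}\theta$. It descends to $\Sigma\times\RR\times S^1$. At time $t$, attach the neck $\{|r|<c_jt-\rho_0\}$ to the portions $\{\rho<c_jt-1\}$ of the two ends by setting
\[
\rho=c_jt-|r|,
\]
and reversing $\theta$ on one of the ends. This gives a copy $M_t$ of $M$. On the overlaps, $g_P$ and $g_j(t)$ are asymptotic to the same product cusp, so
\begin{equation}\label{match}
g_P-g_j(t)=O(e^{-\nu\rho}+e^{-|r|/2}).
\end{equation}
Extend $\rho$ over the neck as $c_jt-\langle r\rangle$.

The vector fields $\partial_t$ on $P\times\RR$ and $\partial_t+c_j\langle r\rangle'\partial_r$ on the necks agree on the overlaps. We use the flow of the resulting field to identify all the $M_t$ with $M$, and write $\partial_{\mathbf t}$ for the corresponding time derivative. By (\ref{sol}),
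\[
\partial_{\mathbf t}g_j(t)=-2\big(\Ric_{g_j(t)}+g_j(t)\big)+\Lie_{U_j}g_j(t),
\]
where $U_j=c_j\langle r\rangle'\partial_r-V_j=O(e^{-|r|/2})$.

Let $\zeta_j$ be a fixed cut-off function of $|r|-c_jt/2$, equal to $1$ for $|r|\le c_jt/2$ and to $0$ for $|r|\ge c_jt/2+1$. Put $\zeta_0=1-\sum_{j\ge1}\zeta_j$, and
\[
b=\zeta_0g_P+\sum_{j\ge1}\zeta_jg_j(t),\qquad U=\sum_{j\ge1}\zeta_jU_j .
\]
The tensors $\Rm_b$, $\partial_{\mathbf t}b$ and $U$ are uniformly bounded, together with their derivatives. The error
\[
\mathcal E=\partial_{\mathbf t}b+2(\Ric_b+b)-\Lie_Ub
\]
is supported where some $\zeta_j$ is non-constant. By (\ref{match}) it is $O(e^{-\nu c_jt/2})$ there, and so is its time derivative.

\medskip\noindent\emph{Step 2: weights.}
Since $0<c_j<\frac12$, for small $\kappa>0$ we can choose $\mu$ with
\[
\kappa\max_jc_j<\mu<\min\Big(\kappa-\kappa^2,\ \frac\nu2\min_jc_j\Big).
\]
By avoiding countably many values of $\mu$, we arrange that Proposition \ref{inverse} applies to $P$ with $\lambda=\mu$, and to the $j$-th soliton with $\lambda=\mu-\kappa c_j$. Call the right inverses $\mathcal G_0$ and $\mathcal G_j$.

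Put $w=e^{\kappa\rho-\mu t}$. On the $j$-th neck, $w=e^{-(\mu-\kappa c_j)t}e^{-\kappa\langle r\rangle}$. So $w$ is the weight of Proposition \ref{inverse} on every block. Write $\|\cdot\|_\alpha$ and $\|\cdot\|_{2,\alpha}$ for the norms of $wC^\alpha$ and $wC^{2,\alpha}$ on $M\times[T,\infty)$. The choice of $\mu$ gives, for some $\epsilon>0$,
\begin{equation}\label{small}
w\le Ce^{-\epsilon t},\qquad\|\mathcal E\|_\alpha\le Ce^{-\epsilon T}.
\end{equation}

\medskip\noindent\emph{Step 3: the linear problem.}
We claim that $\mathcal P=\partial_{\mathbf t}-L_b-\Lie_U$ has a right inverse $\mathcal G:wC^\alpha\to wC^{2,\alpha}$ which is bounded independently of large $T$. No initial condition is imposed.

Given $f$, extend it to $t\ge T-1$ by multiplying $f(T)$ by a cut-off function of time which vanishes near $T-1$. Solve
\[
(\mathcal P+\Lambda)u=f,\qquad u(T-1)=0 .
\]
The derivatives of $\log w$ are bounded. So, for a large fixed constant $\Lambda$, the maximum principle and Schauder estimates bound $u$ in $wC^{2,\alpha}$ by $C\|f\|_\alpha$. Extend $u$ by zero to earlier times.

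For $j\ge1$, let $u_j$ be the average of $\zeta_ju$ under the rotations in $\theta$. On the support of $\zeta_j$, the Killing field $\partial_\theta$ of $g_j(t)$ is $O(e^{-c_jt/2})$. Integrating $\Lie_{\partial_\theta}(\zeta_ju)$ along the circles gives
\begin{equation}\label{avg}
\|\zeta_ju-u_j\|_\alpha\le Ce^{-c_jT/2}\|f\|_\alpha .
\end{equation}
Put $u_0=\zeta_0u$. Extending by zero, we regard $u_0$ as a tensor on $P$ and $u_j$ as an invariant tensor on the complete $j$-th neck, for all $t\in\RR$. For an invariant tensor $v$,
\[
\big(\partial_{\mathbf t}-L_{g_j(t)}-\Lie_{U_j}\big)D_t^*v=D_t^*\big(\partial_t-L_{g_j}+\Lie_{V_j-c_j\theta\partial_\theta}\big)v .
\]
So, after conjugation by $D_t^*$, the operator $\mathcal G_j$ is a bounded right inverse of the operator on the left.

Choose a smooth function $\beta$ equal to $1$ on $(-\infty,\frac23]$ and to $0$ on $[\frac34,\infty)$. On the $j$-th neck put $\beta_j=\beta(|r|/(c_jt))$. Put $\beta_0=\beta(\rho/(c_jt))$ on the ends of the $j$-th pair, and $\beta_0=1$ on the compact part of $P$. For every $j\ge0$, the function $\beta_j$ equals $1$ on the support of $u_j$, and its derivatives are bounded by $C/T$. By (\ref{match}) and the decay of $U_j$, the coefficients of $\mathcal P$ on the support of $\beta_j$ differ from those of the operator inverted by $\mathcal G_j$ by terms exponentially small in $T$.

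Together with (\ref{avg}), this shows that $v=\sum_{j\ge0}\beta_j\mathcal G_ju_j$ satisfies
\[
\|v\|_{2,\alpha}\le C\|f\|_\alpha,\qquad\|\mathcal Pv-u\|_\alpha\le\frac CT\|f\|_\alpha .
\]
Now $\mathcal P(u+\Lambda v)=f+\Lambda(\mathcal Pv-u)$, and $u+\Lambda v$ depends linearly on $f$. A Neumann series proves the claim.

\medskip\noindent\emph{Step 4: the non-linear problem.}
By (\ref{expand}), the metric $g=b+h$ solves
\begin{equation}\label{deturck}
\partial_{\mathbf t}g=-2(\Ric_g+g)+\Lie_{W_b(g)+U}\,g
\end{equation}
exactly when $\mathcal Ph=Q_b(h)-\mathcal E$. By (\ref{small}), on the unit ball of $wC^{2,\alpha}$ we have
\[
\|Q_b(h)-Q_b(h')\|_\alpha\le Ce^{-\epsilon T}\|h-h'\|_{2,\alpha}.
\]
For large $T$, the map $h\mapsto\mathcal G(Q_b(h)-\mathcal E)$ is therefore a contraction of that ball. Its fixed point is smooth for $t>T$, and is $O(e^{-\epsilon t})$ for $t\ge T+1$, by parabolic regularity.

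Thus $g(t)$ has uniformly bounded curvature and converges to $g_P$ on compact subsets of $P$. The support of $\zeta_j$, $j\geq 1$, has volume at most $Ce^{-c_jt/2}$, so $\vol(M,g(t))\to\vol(P)\in(0,\infty)$.

Since $M$ is closed, pulling back by a family of diffeomorphisms turns (\ref{deturck}) into (\ref{flow}) on $[T+1,\infty)$. Finally, put
\[
a(t)=\Big(\frac{\vol(P)}{\vol(M,g(t))}\Big)^{1/2},\qquad\hat g=a\,g,\qquad\hat t=\int_{T+1}^ta .
\]
Then $\hat g$ has constant volume, and $\partial_{\hat t}\hat g+2\Ric_{\hat g}$ is $\hat g$ times a function of time. So $\hat g$ solves the normalized Ricci flow. As $a(t)\to1$, this solution is non-singular and has the stated limit.
\end{proof}

Three more ingredients are needed for Theorem \ref{A}. The first is Ishida's obstruction, which builds on LeBrun's curvature estimates \cite{Le1} and on Taubes' non-vanishing theorem \cite{Ta1}.

\begin{thm}[\cite{Ish}; see also {\cite[Section 2]{IS}}]\label{obstruction}
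Let $W$ be a closed symplectic $4$-manifold with $b^+(W)\ge2$ and $c_1^2(W)>0$. Then $\mathcal Y(W\#n\cpb)<0$ for all $n\ge0$. If $3n>c_1^2(W)$, the normalized Ricci flow has no non-singular solution on $W\#n\cpb$.
\end{thm}

The second is a special case of Kreck's stable classification.

\begin{lem}\label{stable}
Let $A,\hat A$ be compact connected oriented smooth $4$-manifolds with the same boundary, Euler characteristic and signature. Suppose that they have maps to a closed oriented surface $C$ of positive genus which agree on the boundary and induce isomorphisms on $\pi_1$. Then, for some $r\ge1$, the manifolds $A\#r(\CP^2\#\cpb)$ and $\hat A\#r(\CP^2\#\cpb)$ are diffeomorphic relative to the boundary.
\end{lem}

\begin{proof}
By \cite[Theorem 2]{Kr}, two compact $4$-manifolds with equal Euler characteristics, and with normal $1$-smoothings which are bordant relative to the boundary, become diffeomorphic relative to the boundary after adding equally many copies of $S^2\times S^2$. The given maps and orientations define normal $1$-smoothings of $A\#\CP^2$ and $\hat A\#\CP^2$ in $C\times BSO$, that is, $2$-connected lifts of their normal Gauss maps. The signature is an isomorphism $\Omega_4^{SO}(C)\to\ZZ$, so these smoothings are bordant by Novikov additivity. Now use $\CP^2\#(S^2\times S^2)\cong2\CP^2\#\cpb$, and add one more $\cpb$.
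\end{proof}

The third is a manifold of large slope. Its construction is of a standard type; compare \cite{Go,St}.

\begin{lem}\label{R}
There is a simply connected symplectic $4$-manifold $R$ with $\chi_h=146$ and $c_1^2=1104$ which contains two disjoint nuclei of the $K3$ surface, each with a symplectic regular fiber.
\end{lem}

\begin{proof}
Recall that a nucleus is a regular neighborhood of a cusp fiber and a section. It is simply connected, and its boundary is a homology sphere. The $K3$ surface contains three disjoint nuclei, and it has a symplectic form for which their regular fibers and the section of the first are symplectic \cite{Go,GS}.

In the first nucleus, smooth the union of the section and $24$ fibers. This gives a symplectic surface of genus $24$ and square $46$. After blowing up $46$ of its points, it has square zero and simply connected complement.

In the product of two curves of genus $12$, smooth the union of the two factors and blow up two of its points. This gives a symplectic surface of genus $24$ and square zero which carries the fundamental group.

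The symplectic sum $R$ along these two surfaces is simply connected, and it contains the other two nuclei. Its invariants are $\chi_h=2+121+23=146$ and $c_1^2=-46+966+8\cdot23=1104$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use the manifolds $X(m,m')$ of Proposition \ref{chain}. Fix all the pieces except the last one, and except for the value of $m$. From now on $A_m$ denotes the first piece. Recall from Lemma \ref{Em} that $\eta<5\xi$.

\medskip\noindent\emph{Step 1: a replacement for $A_{148}$.}
The preimage under $p$ of a disk containing three branch points is a one-holed torus. It contains simple closed curves $\gamma,\gamma'$ which meet once, and both lie in $\ker p_*$.

By Lemma \ref{Em}(3), $A_2$ contains two copies of $A_1$. In a collar $\Sigma\times S^1\times[0,1]$ of the first copy, take $\xi$ parallel tori $\gamma\times S^1$. Their fundamental groups map trivially to $\pi_1(A_2)=\pi_1(C)$. The curve $\gamma'$ is null-homotopic in both copies of $A_1$. Joining the two null-homotopies by a cylinder gives a $2$-cycle which meets each torus algebraically once. So the tori are non-zero in the real homology of any oriented $4$-manifold containing $A_2$.

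To each torus, sum a copy of $R$ along the fiber of one of its nuclei. Call the result $A^*$. The complement of that fiber in $R$ is simply connected, because of the section of the nucleus. Hence $\pi_1(A^*)=\pi_1(C)$, compatibly with the boundary. Both $\chi_h$ and $c_1^2$ are additive under sums along tori. Put
\[
l=1104\,\xi-146\,\eta>374\,\xi,\qquad A=A_{148},\qquad\hat A=A^*\#\,l\,\cpb .
\]
By Lemma \ref{Em}(4), $A$ and $\hat A$ have the same Euler characteristic and signature. As $C$ is aspherical, they have maps to $C$ as in Lemma \ref{stable}. Let $r$ be the integer given by that lemma.

\medskip\noindent\emph{Step 2: the manifolds $X_i$.}
Choose the last piece as in Lemma \ref{reserve}, with $m'=3r+1$. Choose $m_0\in\{2,3\}$ so that $m_0+m'+\ell-1$ is odd, and set
\[
X_i=X(m_0+148i,\,m').
\]
By Proposition \ref{chain} and Theorem \ref{B}, $X_i$ is symplectic, has fundamental group $G$, contains a sphere of odd square, and carries a non-singular solution. The Milnor fiber in the last piece gives $b^+(X_i)\ge2$.

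Since $0<\eta<5\xi$, for large $i$ we have $c_1^2(X_i)>0$ and $\tau(X_i)=c_1^2-8\chi_h<0$. Therefore $2\chi>3|\tau|$, and $\mathcal Y(X_i)<0$ by Theorem \ref{obstruction}. Also $\chi(X_i)=12\chi_h-c_1^2\to\infty$.

\medskip\noindent\emph{Step 3: a homeomorphism.}
By Lemma \ref{Em}(3), the first piece of $X_i$ contains $i$ disjoint copies of $A$. Write $X_i=K\cup iA$, and put $Z_i=K\cup i\hat A$. The connected manifold $K$ contains the last piece. So $K\approx K'\#r(S^2\times S^2)$ for a topological manifold $K'$, where $\approx$ denotes homeomorphism.

If a connected oriented $4$-manifold has a spherical class of odd square, then adding $S^2\times S^2$ to it has the same effect as adding $\CP^2\#\cpb$ \cite[Section 5.2]{GS}. This holds for topological manifolds too, since they are smoothable away from a point \cite{FQ}. The manifold $K'\cup iA$ has such a class, namely the image of the odd sphere of $X_i$ under the map collapsing the $S^2\times S^2$ summands. So does $K'\cup i\hat A$, since $l>0$. Consequently
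\begin{align*}
X_i&\approx(K'\cup iA)\#r(S^2\times S^2)\approx(K'\cup iA)\#r(\CP^2\#\cpb)\\
&\approx(K'\cup i\hat A)\#r(\CP^2\#\cpb)\approx(K'\cup i\hat A)\#r(S^2\times S^2)\approx Z_i .
\end{align*}
In the third homeomorphism we replace the copies of $A$ one at a time by Lemma \ref{stable}, moving the same $r$ summands from each copy to the next. This is why $r$ need not grow with $i$.

\medskip\noindent\emph{Step 4: the Chern numbers.}
We have $Z_i=W_i\#\,il\,\cpb$, where $W_i$ is obtained from $X(m_0+2i,m')$ by summing with $i\xi$ copies of $R$ along tori. By Lemma \ref{Em}(3), we may construct $X(m_0+2i,m')$ as a symplectic sum in which each copy of $A_1$ in the first piece comes from a separate summand $E_1$. The symplectic form is then a product on the collars, and the tori $\gamma\times S^1$ are Lagrangian. They are non-zero in real homology, so a small perturbation of the form makes them symplectic \cite[Lemma 1.6]{Go}.

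Hence $W_i$ is symplectic. It contains the last piece, so $b^+(W_i)\ge2$. Moreover
\[
c_1^2(W_i)=c_1^2\big(X(m_0,m')\big)+i\,(2\eta+1104\,\xi).
\]
Since $2\eta+1104\,\xi<1114\,\xi$ and $3l>1122\,\xi$, for all large $i$ we have
\begin{equation}\label{ineq}
0<c_1^2(W_i)<3\,il .
\end{equation}
Discard the finitely many $i$ for which this or the conclusions of Step 2 fail.

\medskip\noindent\emph{Step 5: infinitely many smooth structures.}
Let $T\subset W_i$ be the symplectic fiber of the unused nucleus in one copy of $R$. Let $W_{i,j}$ be the result of Fintushel--Stern knot surgery \cite{FS} on $T$, with the connected sum of $j$ figure-eight knots. Put
\[
Z_{i,j}=W_{i,j}\#\,il\,\cpb .
\]
The knots are fibered, so $W_{i,j}$ and $Z_{i,j}$ are symplectic. The surgered nucleus is simply connected, with the same boundary and the same even intersection form as before. It is therefore homeomorphic to the nucleus relative to the boundary \cite{Fr,Bo}. Hence $Z_{i,j}\approx Z_i\approx X_i$.

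By (\ref{ineq}) and Theorem \ref{obstruction}, $Z_{i,j}$ has $\mathcal Y<0$ and carries no non-singular solution. In particular, it is not diffeomorphic to $X_i$. A connected cover of $Z_{i,j}$ of finite degree $n$ is a symplectic manifold with $b^+\ge2$ and $c_1^2=n\,c_1^2(W_i)$, blown up $n\,il$ times. Theorem \ref{obstruction} applies to it as well.

Finally, regard the Seiberg--Witten invariant $SW$ as an element of the group ring of $H^2(\,\cdot\,;\ZZ)/\mathrm{torsion}$. By \cite{Ta1}, $SW(Z_i)\ne0$. Knot surgery on a homologically essential torus multiplies $SW$ by the Alexander polynomial; see \cite{FS}, and \cite{Ta2} for the gluing formula without assumptions on $\pi_1$. Thus
\[
SW(Z_{i,j})=\pm SW(Z_i)\,(3-x-x^{-1})^j,
\]
where $x$ is the group element dual to $2[T]$. Choose a unitary character at which $SW(Z_i)\ne0$ and $x\ne1$. At this character $3-x-x^{-1}>1$. So the sum of the absolute values of the coefficients of $SW(Z_{i,j})$ tends to infinity with $j$. This sum is preserved by diffeomorphisms, all of which preserve orientation because $\tau\ne0$. Passing to a subsequence in $j$ and renumbering completes the proof.
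\end{proof}

\section{Related results}\label{s5}

In dimension three, Hamilton \cite{Ha} proved that the cusps which form along a non-singular solution are incompressible. The four-dimensional analogue fails, even for simply connected manifolds.

\begin{main}
Every finitely presented group is the fundamental group of a closed $4$-manifold $X$ with a non-singular solution which converges to a non-compact cusped Einstein manifold, none of whose cusp cross-sections is $\pi_1$-injective in $X$.
\end{main}

\begin{proof}
Apply Theorem \ref{B} to $X(m,m')$. We saw in the proof of Proposition \ref{chain} that the circle factor of every cross-section is null-homotopic.
\end{proof}

There is also an equivariant statement, valid for every finite group.

\begin{main}
Let $G$ be a finite group. There are infinitely many closed simply connected topological $4$-manifolds, each with a free $G$-action, having the following properties. One $G$-invariant smooth structure carries a non-singular solution consisting of $G$-invariant metrics. Infinitely many other $G$-invariant smooth structures, no two of them equivariantly diffeomorphic, carry no non-singular solution at all.
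\end{main}

\begin{proof}
Take the universal covers of the manifolds in Theorem \ref{A}, and identify them by lifting the homeomorphisms $Z_{i,j}\approx X_i$. The solution on $X_i$ lifts to a $G$-invariant one. The remaining claims follow from assertions 1 and 3 of that theorem.
\end{proof}

\noindent\textbf{Remark.} Our solutions start from specially chosen metrics, and their limits are not compact. The argument does not decide whether the manifolds $X_i$ admit Einstein metrics.

\end{document}
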